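\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^4}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\begin{document}
\title[Critical Schr\"odinger systems without symmetry]{Positive solutions for critical Schr\"odinger systems in $\R^4$ without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain infinitely many positive segregated solutions of the cubic Schr\"odinger system in $\R^4$, in the optimal range of couplings, for potentials of size $O(|x|^{-4})$ with no symmetry. For the single equation we obtain infinitely many positive solutions for every non-negative $L^2$ potential which is bounded away from zero on some ball.
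\end{abstract}
\maketitle

\section{Introduction}

Standing waves of a Gross--Pitaevskii system with $m$ species lead to the equations
\begin{equation}\label{S}
-\Delta u_p+V_p(x)u_p=u_p^3+\sum_{q\ne p}\beta_{pq}u_q^2u_p,\qquad p=1,\dots,m .
\end{equation}
The species $p$ and $q$ attract each other if $\beta_{pq}=\beta_{qp}$ is positive and repel each other if it is negative. We look for solutions with $u_p\in\mathcal D^{1,2}(\R^4)$, and call a solution \emph{positive} if every component is positive almost everywhere. In $\R^4$ the cubic term is critical. Concentration is described by the \emph{bubbles}, that is, the positive solutions of $-\Delta U=U^3$. They all have energy $c_0=\frac14\int U^4$.

For a single critical equation, Benci and Cerami \cite{BeC} found a positive solution when the potential is non-negative and small in $L^{n/2}(\R^n)$. See \cite{GLLM} for related results on systems, and \cite{CM} for the existence problem on closed manifolds. Infinitely many positive solutions were constructed by Chen, Wei and Yan \cite{CWY} for radial potentials, and by Peng, Wang and Yan \cite{PWY} for cylindrically symmetric ones, when $n\ge5$. The radial case in $\R^4$ is due to V\'etois and Wang \cite{VW}.

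For \eqref{S} the closest result is that of Chen, Pistoia and Vaira \cite{CPV}. They take $\beta_{pq}=\beta$ and $V_p=V$, where $V\in L^2\cap C^2$ is positive and radial and $r^2V(r)$ has a non-degenerate critical point. For large even $k$ they build a solution whose components are close to sums of $k$ bubbles on linked circles. Their linear theory excludes the values
\[
\beta=\Lambda_j:=\tfrac12(j+1)(j+2),\qquad j\ge0 .
\]
Other symmetric constructions for critical systems are in \cite{CMP,GGZ}. Symmetry has been removed in several subcritical problems \cite{CPS,AW,DWY,HLWW}. We know of no such result for \eqref{S} in $\R^4$, even when $m=1$.

Our main theorem needs no symmetry, no continuity and no critical point condition. The potentials and the couplings may all be different. We assume that each $V_p$ is measurable and that
\begin{itemize}
\item[(V1)] $|V_p(x)|\le C(1+|x|)^{-4}$;
\item[(V2)] $\int|\nabla u|^2+V_pu^2\ge c\int|\nabla u|^2$ on $\mathcal D^{1,2}(\R^4)$, for some $c>0$;
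\item[(V3)] $V_p>0$ on a set of positive measure.
\end{itemize}
Thus (V2) and (V3) hold whenever $V_p\ge0$ and $V_p\not\equiv0$.

\begin{theorem}\label{A}
Let $m\ge1$ and $\beta_{pq}<1$, assume \textup{(V1)--(V3)}, and let $\tau>0$. Suppose that $k_1$ is large enough, and that each $k_p$ is large enough in terms of $k_1,\dots,k_{p-1}$. Then there are a positive solution of \eqref{S} and bubbles $U_{p,i}$, $1\le i\le k_p$, such that
\[
\sum_p\Big\|u_p-\sum_{i=1}^{k_p}U_{p,i}\Big\|+\sum_{(p,i)\ne(q,j)}\ip{U_{p,i}}{U_{q,j}}+\sum_{p\neq q}\int u_p^2u_q^2<\tau .
\]
The energy of this solution differs from $c_0\sum_pk_p$ by less than $\tau$. In particular, \eqref{S} has infinitely many positive segregated solutions, with unbounded energy.
\end{theorem}

For one equation the pointwise decay can be dropped.

\begin{theorem}\label{B}
Let $V\in L^2(\R^4)$ be non-negative, and bounded below by a positive constant on some ball. For every $\tau>0$ the equation $-\Delta u+Vu=u^3$ has a positive solution with energy in $(jc_0,jc_0+\tau)$ for some integer $j\ge0$. In particular, it has infinitely many positive solutions.
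\end{theorem}

Taking $u_p=(1+(m-1)\beta)^{-1/2}u$, we get infinitely many positive solutions of \eqref{S} for all such $V_p=V$ and all $\beta_{pq}=\beta>-1/(m-1)$. These solutions are synchronized. For radial potentials we also get segregated ones, without the critical point hypothesis of \cite{CPV}. Identify $\R^4$ with $\mathbb C^2$ and let $\mathscr S(z_1,z_2)=(e^{i\pi/m}z_1,e^{-i\pi/m}z_2)$.

\begin{theorem}\label{C}
Let $m\ge2$ and $\beta_{pq}=\beta\notin\{\Lambda_j\}$. Let $V_p=V\in L^2(\R^4)$ be radial, continuous, non-negative and not identically zero. For every large even $k$, \eqref{S} has a solution with $u_q=u_1\circ\mathscr S^{q-1}$, where $u_1$ is, up to $o(1)$ in $\mathcal D^{1,2}$, a sum of $k$ bubbles centred at the vertices of a regular polygon, and $\int u_p^2u_q^2=o(1)$ for $p\neq q$. It is positive if and only if $\beta<1$.
\end{theorem}

The bound on the couplings in Theorem \ref{A} is optimal, by an argument of Brezis--Oswald type (see \cite{BO,WY}).

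\begin{proposition}\label{D}
If $V_p=V\in L^2(\R^4)$ and $\beta_{pq}=\beta\ge1$, the components of any positive solution of \eqref{S} are proportional.
\end{proposition}

In particular, the segregated solutions of \cite{CPV} cannot be positive when $\beta\ge1$.

\begin{remark}
We do not obtain segregated solutions for all non-radial $L^2$ potentials, and we leave this open. In Theorem \ref{A} the components are separated by their concentration rates, so we cannot take $k_1=\dots=k_m$. Theorem \ref{B} does not say that the energies are unbounded. In Theorem \ref{C} the radius is found by maximizing $r^2V(r)$, whereas \cite{CPV} can use any non-degenerate critical point.
\end{remark}

\begin{remark}
Here is an outline of the proofs. In Theorem \ref{A} we add one component at a time. Its $k$ bubbles have free centres and scales $e^{-t}\lambda_i$, with $t$ of order $k$. The errors are then exponentially small, so polynomial losses in $k$ are harmless. We minimize the reduced energy in $\lambda$, and then maximize in $t$ and the centres. Maximization over all positions was used for subcritical equations in \cite{CPS,AW}. The new difficulty is the uniqueness of the optimal scales, which comes from Lemma \ref{exchange}.

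In Theorem \ref{B} bubbles may escape, but they carry away only multiples of $c_0$. So it suffices to find Palais--Smale sequences slightly above the levels $kc_0$. As in Bahri and Coron \cite{BC}, we use the interaction of many bubbles to lower the energy. We also use the classical smoothing of the X-ray transform, and a classical cycle in configuration space (see \cite{H}).
\end{remark}

\emph{Notation.} $\|\cdot\|$ and $\ip\cdot\cdot$ denote the norm and scalar product of $\mathcal D^{1,2}(\R^4)$, or of its copy $H$ below; $\|\cdot\|$ is also the operator norm. The $L^s$ norm is $\|\cdot\|_s$. Positive constants $c,C$ do not depend on $k$.

\section{Proof of Theorem \ref{A}}

\subsection{Preliminaries}
By stereographic projection we work on $\Sp\subset\R^5$, with the distance of $\R^5$. The operator $-\Delta$ becomes $L=-\Delta_{\Sp}+2$, whose Green function is $(4\pi^2|x-y|^2)^{-1}$. The space $\mathcal D^{1,2}$ becomes $H=H^1(\Sp)$, with $\|u\|^2=\int uLu$. A potential $V$ becomes $h=\frac14(1+|x|^2)^2V$. This preserves the $L^2$ norm, and (V1) says that $h_p\in L^\infty$.

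For $g\in L^2$ put $T_gu=L^{-1}(gu)$. This operator is compact and self-adjoint on $H$, and $\|T_g\|\le C\|g\|_2$. The bubbles are
\[
U=U_{\delta,\xi}(x)=\frac{\sqrt2\,\delta}{\delta^2+\frac14(1-\delta^2)|x-\xi|^2},\qquad 0<\delta\le1,\quad \xi\in\Sp .
\]
For $\delta\le\frac12$, $U$ is comparable to $\delta(\delta+|x-\xi|)^{-2}$, and $|(\delta\partial_\delta)^jU|\le C_jU$. There are constants $b,\gamma>0$ such that, as $\delta\to0$,
\begin{equation}\label{norms}
\|U\|_{4/3}+\|U^2\|_{4/3}\le C\delta,\qquad \int U^3=b\delta+O(\delta^2),\qquad\int U^2\sim\gamma\delta^2|\ln\delta| .
\end{equation}

The conformal group acts on $H$ by isometries, and transitively on the bubbles. Since $U_{1,\xi}=\sqrt2$, the eigenvalues of $T=T_{U^2}$ are $1/\Lambda_j=1,\frac13,\frac16,\dots$. The first eigenspace is $\R U$. The second is the tangent space to the manifold of bubbles. Let $P$ be the orthogonal projection onto the second eigenspace, and $Q$ the one onto the sum of the first two. By homogeneity, $\|\dot P\|\le C\|\dot U\|$ along any curve of bubbles, and $(\delta\partial_\delta)^jU$ and $(\delta\partial_\delta)^jP$ are bounded in norm for each $j$.

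For $U_i=U_{\delta_i,\xi_i}$ we write $T_i,P_i,Q_i$. We let $\Omega_i$ be the set of points whose nearest centre is $\xi_i$.

\begin{lemma}\label{sep}
Let $\delta_i\le\bar\delta\le\frac12$, and $|\xi_i-\xi_j|\ge\rho$ for $i\ne j$. Then, for $i\neq j$,
\begin{itemize}
\item[(i)] $U_j\le C\rho^{-2}\bar\delta$ on $\Omega_i$;
\item[(ii)] $\|T_iT_j\|+\|P_iP_j\|+\|Q_iQ_j\|\le C\rho^{-4}\bar\delta^2$;
\item[(iii)] $\|T_iv\|_2\le C\bar\delta^{2/3}\|v\|$ for all $v\in H$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) holds because $|x-\xi_j|\ge\rho/2$ on $\Omega_i$. For (ii), let $g_j$ be the restriction of $U_j^2$ to $B(\xi_j,\rho/3)$. Then $\|T_j-T_{g_j}\|\le C\rho^{-4}\bar\delta^2$, and the formula for the Green function gives
\[
|\ip{T_{g_i}u}{T_{g_j}v}|\le C\rho^{-2}\|g_i\|_{4/3}\|g_j\|_{4/3}\|u\|_4\|v\|_4 .
\]
Now use \eqref{norms}. Each of $P_i,Q_i$ is the product of $T_i$ with a commuting operator of norm at most $3$. Finally, (iii) follows from
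$\int\phi\,T_iv\le\|U_i^2\|_{3/2}\|v\|_4\|L^{-1}\phi\|_{12}\le C\bar\delta^{2/3}\|v\|\|\phi\|_2$.
\end{proof}

\begin{lemma}\label{spec}
Let $A_1,\dots,A_n$ be compact self-adjoint operators on an infinite-dimensional Hilbert space, with $\|A_iA_j\|\le\theta$ for $i\ne j$. Then the spectrum of $\sum A_i$ lies within distance $n^{3/2}\theta^{1/2}$ of the union of their spectra.
\end{lemma}
\begin{proof}
Suppose that $s$ is at distance greater than $\|AB\|^{1/2}$ from the spectra of $A$ and $B$. Then $s\neq0$, and $s(s-A-B)=(s-A)(s-B)-AB$ is invertible. Now add the operators one at a time.
\end{proof}

We also use the standard bounds for Green functions. If $\|h\|_\infty\le C_0$ and $1+T_h\ge\kappa>0$, the Green function $G$ of $L+h$ satisfies
\begin{equation}\label{green}
c\le|x-y|^2G(x,y)\le C,\qquad|\nabla_xG(x,y)|\le C|x-y|^{-3},
\end{equation}
with constants depending only on $C_0$ and $\kappa$. By the resolvent identity, within this class $G$ depends continuously on $h\in L^2$, locally uniformly off the diagonal.

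\subsection{Rewriting the system}
We describe $k$ bubbles by $y=(\xi,t,\lambda)$, where $\xi\in(\Sp)^k$, $\lambda_i>0$, $\sum\lambda_i=k$ and $\delta_i=e^{-t}\lambda_i$. Put
\[
W_y=\sum_iU_i,\qquad R(y,u)=\frac12\sum_i\|P_i(u-W_y)\|^2 .
\]
The penalty $R$ replaces the usual orthogonality conditions.

\begin{lemma}\label{pen}
There is an absolute constant $\tau_0>0$ with the following property. If $\|u-W_y\|+\sum_{i\ne j}\|P_iP_j\|<\tau_0$ and $\partial_yR(y,u)=0$, then $R(y,u)=0$ and $\partial_uR(y,u)=0$.
\end{lemma}
\begin{proof}
Let $\phi=u-W_y$, and choose $j$ with $\|P_j\phi\|$ maximal. Move only the $j$-th bubble, with velocity $\dot U_j=P_j\phi$. Then
\[
0=\dot R=-\|P_j\phi\|^2-\sum_{i\ne j}\ip{P_i\phi}{P_j\phi}+\ip{P_j\phi}{\dot P_j\phi}\le-(1-C\tau_0)\|P_j\phi\|^2 .
\]
Hence $P_i\phi=0$ for all $i$.
\end{proof}

The energy of the first $p$ components is
\[
J_p=\sum_{q\le p}\Big(\frac12\|u_q\|^2+\frac12\int h_qu_q^2-\frac14\int u_q^4\Big)-\frac12\sum_{q<r\le p}\beta_{qr}\int u_q^2u_r^2 .
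\]
Give the $q$-th component $k_q$ bubbles, with parameters $y_q=(\xi^q,t_q,\lambda^q)$. Set
\[
z=(\xi^q,t_q)_{q\le p},\qquad w=(\lambda^q,u_q)_{q\le p},\qquad \mathcal J_p(z,w)=J_p+\sum_{q\le p}R(y_q,u_q).
\]
Fix $\kappa\in(0,\frac14]$ with $1+T_{h_r}\ge2\kappa$ and $\beta_{qr}\le1-2\kappa$ for all $q,r$. We may assume that $\tau$ is small in terms of the data.

An \emph{admissible family of order $p$} is a smooth map $z\mapsto w(z)$, defined on an open set $\mathcal O$ of parameters $z$, with the following properties.
\begin{itemize}
\item[(A1)] $w(z)$ is a non-degenerate critical point of $\mathcal J_p(z,\cdot)$.
\item[(A2)] $f(z)=\mathcal J_p(z,w(z))$ attains its maximum on $\mathcal O$, and the set of maximum points is compact. Moreover $|f-c_0\sum_{q\le p}k_q|<\tau$.
\item[(A3)] The left-hand side of the inequality in Theorem \ref{A}, formed with the first $p$ components, remains less than $\tau$ after adding $\sum_q\|u_q\|_2+\sum_q\sum_{i\ne j}\|P_{q,i}P_{q,j}\|$.
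\item[(A4)] For each $r\le m$, the spectrum of $1+T_{g_r}$ lies in $(\kappa,\infty)$, where
\[
g_r=h_r-\sum_{q\le p,\ q\ne r}\beta_{rq}u_q^2 .
\]
\end{itemize}
For $p=0$ we take $\mathcal O$ to be a point.

\begin{proposition}\label{ind}
Let $1\le p\le m$, and suppose that there is an admissible family of order $p-1$. Then there is one of order $p$ for every sufficiently large $k=k_p$.
\end{proposition}

The proof occupies Sections \ref{serr}--\ref{sred}. Fix a compact neighbourhood $N\subset\mathcal O$ of the maximum points of $f$. Until the end of the proof, $z\in N$, and constants may depend on $N$.

The functions $u_q=u_q(z)$ form a compact subset of $H$. They solve the system of $p-1$ equations up to uniformly bounded terms coming from $R$. By the Brezis--Kato argument \cite{BK}, they are uniformly bounded. Hence
\[
h=h_p-\sum_{q<p}\beta_{pq}u_q(z)^2
\]
is uniformly bounded. By (A4), the Green function $G$ of $L+h$ satisfies \eqref{green}. In particular $G\ge g_0$ for a constant $g_0>0$. For $t\ge1$ define
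\[
d(x,t)=b^{-2}e^{2t}\int hU_{e^{-t},x}^2 .
\]
There is $\eta>0$ such that, for large $t$,
\begin{equation}\label{d}
|d|\le Ct,\qquad|\partial_td|+|\partial_t^2d|\le C,\qquad\big|\{x:d(x,t)\ge\eta t\}\big|\ge\eta .
\end{equation}
Indeed, differentiating $\delta^{-2}U^2$ in $\ln\delta$ gives a kernel bounded by $C\delta^2(\delta+|x-\xi|)^{-6}$, whose integral is bounded. Next, (V3), (A3) and Chebyshev's inequality show that $h\ge c$ on a set of measure at least $c$. Finally, $U^2/\int U^2$ is an approximate identity, so $d(\cdot,t)/t\to\gamma b^{-2}h$ in $L^1$, uniformly for $z\in N$.

Let $0<a<a'$ be constants, to be chosen in Section \ref{sred}. We consider new bubbles with
\begin{equation}\label{range}
ak\le t\le a'k,\qquad|\xi_i-\xi_j|\ge\frac1k,\qquad\frac1{2k}\le\lambda_i\le2k,
\end{equation}
and drop the constraint $\sum\lambda_i=k$ until Section \ref{sred}. Put $\e=e^{-t}$. We write $O^*(\e^s)$ for a quantity bounded by $Ck^C\e^s$; this notation absorbs powers of $|\ln\e|$.

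\subsection{The size of the error term}\label{serr}
Put $W=\sum U_i$, $\hat U_i=(L+h)^{-1}U_i^3$ and $\hat W=\sum\hat U_i$. Write $v$ for the new component. We regard $\mathcal J_p$ as a function of $X=(w,v)$, where $w$ collects the old variables. Let $\mathcal E$ and $\mathcal L$ be its gradient and Hessian at $X_0=(w(z),\hat W)$. Let $\mathcal E_i$ be the vector whose $u_q$-entry is $\beta_{pq}T_iu_q$ for $q<p$, and whose other entries vanish. By \eqref{norms}, $\|\mathcal E_i\|\le C\delta_i$.

\begin{proposition}\label{err}
We have $\mathcal E=-\sum_i\mathcal E_i+O^*(\e^2)$ and
\[
\mathcal J_p(X_0)=f(z)+kc_0+\frac12\sum_i\int hU_i\hat U_i-\frac{b^2}2\sum_{i\ne j}G(\xi_i,\xi_j)\delta_i\delta_j+O^*(\e^3).
\]
\end{proposition}
\begin{proof}
Since $\hat U_i-U_i=-(L+h)^{-1}(hU_i)$, this difference is $O^*(\e)$ both in $H$ and in $L^\infty$. Let $\vartheta_i=\hat W-U_i$. By Lemma \ref{sep}(i), $\vartheta_i=O^*(\e)$ on $\Omega_i$. As $U_i\ge c\delta_i$, for $n=2,3$ we get $|\hat W^n-\sum_jU_j^n|\le O^*(\e)U_i^{n-1}$ on $\Omega_i$. Therefore
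\begin{equation}\label{TW}
T_{\hat W^2}=\sum_iT_i+O^*(\e^2),\qquad L^{-1}\Big(\hat W^3-\sum_iU_i^3\Big)=O^*(\e^2).
\end{equation}
Also $\|P_i(\hat W-W)\|\le C\|U_i^2\|_{4/3}\|\hat W-W\|_\infty=O^*(\e^2)$. The non-zero entries of $\mathcal E$ are $-\beta_{pq}T_{\hat W^2}u_q$ and $L^{-1}(\sum U_i^3-\hat W^3)+\sum P_i(\hat W-W)$. This proves the first claim. It also shows that the new penalty is $O^*(\e^4)$ at $X_0$.

Next, $\|\hat W\|^2+\int h\hat W^2=\sum_i\int(U_i^4+U_i^3\vartheta_i)$. Expanding on each $\Omega_i$, and using $U_i=O^*(\e)$ outside $\Omega_i$, we find
\[
\int\hat W^4=\sum_i\int(U_i^4+4U_i^3\vartheta_i)+O^*(\e^4).
\]
Hence $\mathcal J_p(X_0)=f(z)+kc_0-\frac12\sum_i\int U_i^3\vartheta_i+O^*(\e^4)$. Now $\int U_i^3(\hat U_i-U_i)=-\int hU_i\hat U_i$, and for $i\ne j$
\[
\int U_i^3\hat U_j=\iint U_i^3(x)G(x,y)U_j^3(y)=b^2G(\xi_i,\xi_j)\delta_i\delta_j+O^*(\e^3).
\]
For the last equality use \eqref{norms}, \eqref{green}, the bound $\int U_i^3|x-\xi_i|\le C\delta_i^2$, and $U_i^3=O^*(\e^3)$ outside $B(\xi_i,\frac1{3k})$.
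\end{proof}

\subsection{Solving the linear problem}
Write the Hessian of $\mathcal J_{p-1}(z,\cdot)$ at $w(z)$ as $1-K_z$. Let $\mathcal K=K_z\oplus(-T_h)$. Let $\mathcal A_i$ be the diagonal operator which acts as $\beta_{pq}T_i$ on $u_q$, as $3T_i-P_i$ on $v$, and as zero on the old variables $\lambda^q$.

\begin{proposition}\label{lin}
We have $\mathcal L=1-\mathcal K-\sum_i\mathcal A_i+O^*(\e)$ and $\|\mathcal L^{-1}\|\le C$.
\end{proposition}
\begin{proof}
The mixed derivatives in $u_q$ and $v$ are $-2\beta_{pq}T_{u_q\hat W}=O^*(\e)$. Together with \eqref{TW}, this gives the formula.

The operator $\mathcal K$ consists of operators $T_g$ with $g$ bounded, and of finite rank operators built from smooth functions. So $\|\mathcal K\psi\|$ is controlled by the $L^2$ norms of the function entries of $\psi$ and by its finite-dimensional entries. Lemma \ref{sep} then gives
\[
\|\mathcal K\mathcal A_i\|=O^*(\e^{2/3}),\qquad\|\mathcal A_i\mathcal A_j\|=O^*(\e^2)\quad(i\ne j).
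\]
By (A1), (A4) and the compactness of $N$, the spectrum of $\mathcal K$ stays at a fixed distance from $1$. The spectrum of $\mathcal A_i$ lies in $\{3\}\cup(-\infty,1-2\kappa]$. We conclude by Lemma \ref{spec}.
\end{proof}

\subsection{Solving the non-linear problem}
Let $M=M(z,\xi,t)$ be the symmetric matrix with
\[
M_{ii}=d(\xi_i,t),\qquad M_{ij}=-G(\xi_i,\xi_j)\quad(i\ne j).
\]

\begin{proposition}\label{red}
For large $k$, $\mathcal J_p$ has a unique critical point $X$ with $\|X-X_0\|\le\e^{1/2}$. It is non-degenerate, depends smoothly on the parameters, and satisfies $X-X_0=O^*(\e)$. Its critical value is
\[
\Phi=f(z)+kc_0+\frac{b^2}2e^{-2t}F,\qquad F=M\lambda\cdot\lambda+\mathcal R,
\]
where, for $\lambda\in[1/k,k]^k$,
\begin{equation}\label{Rem}
|\nabla_\lambda^j\mathcal R|\le C\ln k\,|\lambda|^{2-j},\qquad j=0,1,2 .
\end{equation}
\end{proposition}
\begin{proof}
\step1 The derivatives of $\mathcal J_p$ in $(X,\lambda)$ of any fixed order are $O^*(1)$ near $X_0$. By Propositions \ref{err} and \ref{lin}, the contraction principle gives $X$, and
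\[
\Phi=\mathcal J_p(X_0)-\tfrac12\ip{\mathcal L^{-1}\mathcal E}{\mathcal E}+O^*(\e^3).
\]
Implicit differentiation shows that the $\lambda$-derivatives of $\Phi$ of any fixed order are $O^*(1)$.

\step2 We show that the second term splits into contributions of single bubbles. Let $\psi_i=(1-\mathcal A_i)^{-1}\mathcal E_i$. Since $\|T_i^{1/2}u_q\|=\|U_iu_q\|_2=O^*(\e)$, the entries of $\psi_i$ and $\mathcal E_i$ have the form $T_i^{1/2}e$ with $\|e\|=O^*(\e)$. Moreover, with $T_i$ acting on the entries $u_q$,
\[
\|T_j^{1/2}T_i^{1/2}\|^2\le\|T_iT_j\|=O^*(\e^2),\qquad\|\mathcal KT_i^{1/2}\|^2=\|\mathcal KT_i\mathcal K\|=O^*(\e^{2/3})
\]
for $i\neq j$. Hence $\mathcal L\psi_i=\mathcal E_i+O^*(\e^{4/3})$, and $\ip{\psi_i}{\mathcal E_j}=O^*(\e^3)$ for $i\ne j$. Using $\hat U_i=U_i-(1+T_h)^{-1}T_hU_i$, we obtain
\[
\Phi=f(z)+kc_0+\frac12\sum_i\Big(\int hU_i^2-\sigma_i\Big)-\frac{b^2}2\sum_{i\ne j}G(\xi_i,\xi_j)\delta_i\delta_j+\e^2E,
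\]
where $E=O^*(\e^{1/3})$ and
\[
\sigma_i=\ip{(1+T_h)^{-1}T_hU_i}{T_hU_i}+\ip{(1-\mathcal A_i)^{-1}\mathcal E_i}{\mathcal E_i}.
\]

\step3 Among the scales, $\sigma_i$ depends only on $\delta_i$. From \eqref{norms} and the bounds on $(\delta\partial_\delta)^jU$ we get $|\partial_{\delta_i}^j\sigma_i|\le C_j\delta_i^{2-j}$. Also
\[
\int hU_i^2=b^2\e^2\lambda_i^2\,d(\xi_i,t-\ln\lambda_i),\qquad|\ln\lambda_i|\le C\ln k .
\]
By \eqref{d}, $\mathcal R-2b^{-2}E$ is therefore a sum of functions $r_i(\lambda_i)$ with $|r_i^{(j)}|\le C\ln k\,\lambda_i^{2-j}$ for $j\le2$.

It remains to differentiate $E$. By Step 1, its derivatives of any fixed order are $O^*(\e^{-2})$. Along a line, Taylor's formula gives
\[
|E^{(j)}(0)|\le C\Big(r^{-j}\sup_{[-r,r]}|E|+r^{28-j}\sup_{[-r,r]}|E^{(28)}|\Big),\qquad j=1,2 .
\]
Take $r=\e^{1/12}$, so that the segment stays in the range \eqref{range}. Both derivatives are $O^*(\e^{1/6})$, and \eqref{Rem} follows.
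\end{proof}

\subsection{Solving the reduced problem}\label{sred}
We suppress $z$ from the notation. Let $\nu(\xi,t)$ be the least eigenvalue of $M$. It tends to $-\infty$ when two centres collide, so $\nu^*(t)=\max_\xi\nu(\xi,t)$ exists. By \eqref{d}, $|\nu^*(t)-\nu^*(t')|\le C|t-t'|$. Put
\[
\ell=k^{1/10},\qquad \mathbf 1=(1,\dots,1)^T,\qquad A=M+g_0\mathbf 1\mathbf 1^T .
\]
The matrices $M$ and $A$ have non-positive off-diagonal entries. We recall a standard fact about a symmetric matrix $B$ with this property:
\begin{equation}\label{barta}
\text{if $\lambda_i>0$ and $(B\lambda)_i\ge\theta\lambda_i$ for all $i$, then $B\ge\theta$.}
\end{equation}

Testing with $\mathbf 1$ gives $\nu^*(t)\le Ct-g_0(k-1)$. On the other hand, we can choose $k$ points in $\{d(\cdot,t)\ge\eta t\}$ at mutual distances at least $ck^{-1/4}$. For these points $\sum_{j\ne i}G(\xi_i,\xi_j)\le Ck$, so $\nu^*(t)\ge\eta t-Ck$. We can thus fix $a$ and $a'$, independent of $k$ and $z$, with
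\[
\nu^*(ak)<-\ell,\qquad\nu^*(a'k/2)>\ell .
\]

The next lemma says that a nearly optimal configuration has a spectral gap.

\begin{lemma}\label{exchange}
Let $k$ be large and $ak\le t\le a'k$. If $\nu^*(t)\le2\ell$ and $\nu(\xi,t)\ge-\ell$, then $A>k^{1/6}$.
\end{lemma}
\begin{proof}
By the Perron--Frobenius theorem, $M\lambda=\nu\lambda$ for a positive vector $\lambda$ with $\sum\lambda_i=k$. It suffices to prove that $\max\lambda_i\le k^{4/5}$. Indeed, then $A\lambda=\nu\lambda+g_0k\mathbf 1\ge(g_0k^{1/5}-\ell)\lambda$, and \eqref{barta} applies.

Suppose that $\max\lambda_i>k^{4/5}$. Let
\[
S=\{i:\lambda_i>k^{3/5}\},\qquad n=|S|\le k^{2/5},\qquad \mathsf m=\sum_{i\in S}\lambda_i\ge\max\{k^{4/5},nk^{3/5}\}.
\]
We move the centres indexed by $S$. The function $\phi=\sum_j\lambda_jG(\cdot,\xi_j)$ has integral at most $Ck$. So the set $\{d(\cdot,t)\ge\eta t,\ \phi\le C_1k\}$ has measure at least $\eta/2$ for some constant $C_1$. In this set choose points $\xi_i'$, $i\in S$, at distance at least $ck^{-1/4}$ from each other and from all the $\xi_j$. Give them the weight $\lambda'_i=K:=2C_1/(\eta a)$. Keep the other centres and weights, and let $M'$ be the new matrix.

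The off-diagonal entries involving a new centre have size at most $Ck^{1/2}$. Hence, for $j\notin S$,
\[
(M'\lambda')_j\ge\nu\lambda_j+g_0\mathsf m-CKnk^{1/2}\ge\nu\lambda_j+\tfrac12g_0\mathsf m\ge\big(\tfrac12g_0k^{1/5}-\ell\big)\lambda'_j .
\]
For $i\in S$,
\[
(M'\lambda')_i\ge\eta akK-C_1k-CKnk^{1/2}\ge\tfrac14\eta ak\,\lambda_i' .
\]
By \eqref{barta}, $\nu^*(t)>2\ell$, a contradiction.
\end{proof}

Define
\[
N'=\{(z,\xi,t):z\in N,\ ak\le t\le a'k,\ \nu\ge-\ell,\ A\ge k^{1/6}\}.
\]
Testing $M$ with $e_i+e_j$ shows that $|\xi_i-\xi_j|\ge ck^{-1/2}$ on $N'$. So $N'$ is compact, and Proposition \ref{red} applies on it. Let $\Sigma=\{\lambda:\sum\lambda_i=k,\ \lambda_i\ge1/k\}$.

\begin{lemma}\label{min}
For $(z,\xi,t)\in N'$, the function $F$ has a unique minimum point $\lambda^*$ on $\Sigma$. It is interior and non-degenerate. The minimum $F^*$ satisfies $|F^*|\le Ck^2$. Moreover $F^*\ge1$ if $\nu=\ell$, and $F^*<0$ if $\nu=-\ell$.
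\end{lemma}
\begin{proof}
On $\Sigma$ we have $F=A\lambda\cdot\lambda-g_0k^2+\mathcal R$. By \eqref{Rem}, its Hessian along $\Sigma$ is at least $k^{1/6}$, and $F\ge\frac12k^{1/6}|\lambda|^2-g_0k^2$. Since $F(\mathbf 1)\le Ck^2$, we get a unique minimum point, with $|F^*|\le Ck^2$ and $|\lambda^*|^2\le Ck^{11/6}$.

Suppose that $\lambda_i^*=1/k$. At $\lambda^*$, \eqref{d} and \eqref{Rem} give
\[
\partial_iF\le C-2g_0(k-1)+Ck^{11/12}\ln k\le-g_0k,\qquad \frac1k\sum_j\partial_jF\le Ck,
\]
and $\nabla F\cdot\lambda^*\ge-(2\ell+C\ln k)|\lambda^*|^2=-o(k^2)$. So the derivative of $F$ towards the vertex $\frac1k\mathbf 1+(k-1)e_i$ of $\Sigma$ is at most $-g_0k(k-1)+o(k^2)<0$. This contradicts minimality.

If $\nu=\ell$, then $F\ge(\ell-C\ln k)|\lambda|^2\ge1$ on $\Sigma$. If $\nu=-\ell$, let $\lambda$ be the positive eigenvector with sum $k$. Then $(M_{jj}-\nu)\lambda_j\ge g_0(k-\lambda_j)$, so $\lambda_j\ge c$. Thus $\lambda\in\Sigma$, and $F(\lambda)\le(C\ln k-\ell)|\lambda|^2<0$.
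\end{proof}

\begin{proof}[Proof of Proposition \ref{ind}]
Let $\mathcal O'\subset N'$ be the open set where $z$ is interior to $N$ and all the inequalities defining $N'$ are strict. On $\mathcal O'$ we define the new family by $\lambda=\lambda^*$ and the corresponding $X$. The Hessian in $X$ is invertible, and so is the reduced Hessian in $\lambda$. Hence the full Hessian is invertible, the family is smooth, and (A1) holds.

For (A2), we show that every maximum point $(z,\xi,t)$ on $N'$ of the continuous function $f(z)+\frac{b^2}2e^{-2t}F^*$ belongs to $\mathcal O'$. For each $z\in N$ let $t_*\in(ak,a'k/2)$ be the first time at which $\nu^*=\ell$, and let $\xi_*$ attain $\nu^*(t_*)$. By Lemma \ref{exchange}, $(z,\xi_*,t_*)\in N'$. So $N'$ projects onto $N$. As $e^{-2t}F^*\to0$ uniformly, at a maximum point $z$ is interior to $N$.

Comparing with $(z,\xi_*,t_*)$ gives $e^{-2t}F^*\ge e^{-2t_*}$. By Lemma \ref{min}, $\nu>-\ell$ and $t\le t_*+C\ln k$. Therefore $ak<t<a'k$ and $\nu^*(t)\le\ell+C\ln k\le2\ell$. Lemma \ref{exchange} gives $A>k^{1/6}$, as required.

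The inequalities in (A2)--(A4) for the old family hold with a margin on $N$. The old variables move by $O^*(\e)$. The new terms in (A3) are $O^*(\e)$ by \eqref{norms} and Lemma \ref{sep}. In (A4), $T_{g_p}$ changes by $O^*(\e)$. For $r\ne p$, the operator $-T_{g_r}$ changes by $\beta_{rp}\sum_iT_i+O^*(\e)$. Since $\beta_{rp}T_i\le1-2\kappa$ and the old $g_r$ is bounded, Lemmas \ref{sep} and \ref{spec} show that (A4) persists.
\end{proof}

\subsection{Proof of Theorem \ref{A}: completed}\label{scomp}
Apply Proposition \ref{ind} $m$ times, and let $z$ be a maximum point of the final $f$. Then $(z,w(z))$ is a critical point of $\mathcal J_m$. By Lemma \ref{pen}, $(u_1,\dots,u_m)$ is a critical point of $J_m$, with energy $f(z)$. The estimates are contained in (A2) and (A3).

Test the $q$-th equation with $u_q^-$. Since $u_q^-\le|u_q-W_{y_q}|$, (A3) and (A4) give
\[
\kappa\|u_q^-\|^2\le\int(u_q^-)^4\le C\tau^2\|u_q^-\|^2,
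\]
with an absolute constant $C$. So $u_q\ge0$, and $u_q>0$ by the strong maximum principle.\qed

\section{Proof of Theorem \ref{B}}

Now $0\le h\in L^2(\Sp)$, and $h\ge\eta$ on a ball $B$, where $0<\eta\le\frac18$. Put
\[
J(u)=\frac12\|u\|^2+\frac12\int hu^2-\frac14\int(u^+)^4 .
\]
We use the global compactness theorem \cite{St,BeC} in the following form: if $J$ has a Palais--Smale sequence at level $c$, then $c=J(u)+jc_0$ for a non-negative critical point $u$ and an integer $j\ge0$. A non-zero such $u$ is positive. So it suffices to find, for each $\tau\in(0,c_0)$, a Palais--Smale sequence at a level in $(kc_0,kc_0+\tau)$ for some $k$.

\subsection{Choosing a family of circles}
For $y\in\R^3$ with $|y|<1$, let $C_y=\{x\in\Sp:(x_1,x_2,x_3)=y\}$. Define
\[
\mu(s)=\sup_y\,s^{-2}\int_{\{\operatorname{dist}(x,C_y)<s\}}h .
\]

\begin{lemma}\label{tube}
After a suitable rotation of $h$, the function $\mu$ is bounded, and $\mu(s)\to0$ as $s\to0$.
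\end{lemma}
\begin{proof}
Let $\Pi$ denote averaging over the rotations of the $(x_4,x_5)$-plane. The spherical harmonics of degree $j$ form an irreducible representation of $O(5)$, of dimension $(j+1)(j+2)(2j+3)/6$. Its $\Pi$-invariant subspace has dimension $(j+1)(j+2)/2$. By Schur's lemma, for such a harmonic $\phi$ the mean of $\|\Pi(\phi\circ g)\|_2^2$ over $g\in O(5)$ is $3\|\phi\|_2^2/(2j+3)$. Summing over $j$, we get $\Pi(h\circ g)\in H^{1/2}(\Sp)$ for almost every $g$. Replace $h$ by such an $h\circ g$.

Let $D=\{\operatorname{dist}(x,C_y)<s\}$. Then $|D\cap B(x,r)|\le Cs^3r$ for $r\ge s$. The Riesz kernel $|x-x'|^{-3}$ has eigenvalues comparable to $1/(j+1)$. Hence
\[
\|1_D\|^2_{H^{-1/2}}\le C\iint_{D\times D}|x-x'|^{-3}\le Cs|D|\le Cs^4 .
\]
So $s^{-2}\int_Dh=s^{-2}\int_D\Pi h\le C\|\Pi h\|_{H^{1/2}}$. For a bounded function the same quantity is $O(s)$. The limit follows by density.
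\end{proof}

\subsection{An upper bound for the energy}

\begin{proposition}\label{up}
There is a non-decreasing function $\omega$, independent of $k$, with $\omega(0^+)=0$ and the following property for large $k$. Let $\xi_1,\dots,\xi_k\in C_y$, $0<\delta\le\min_{i\ne j}|\xi_i-\xi_j|$ and $\alpha_i\in[0.9,1.1]$. Put $U_i=U_{\delta,\xi_i}$, $u=\sum\alpha_iU_i$ and $I=\sum_{i\ne j}\ip{U_i}{U_j}$. Then
\begin{equation}\label{upper}
J(u)\le kc_0+\omega(\delta)-\frac I8-c_0\sum_i(\alpha_i^2-1)^2 .
\end{equation}
\end{proposition}
\begin{proof}
We have $u^4\ge\sum\alpha_i^4U_i^4+4\sum_{i\ne j}\alpha_i^3\alpha_jU_i^3U_j$ and $\alpha_i\alpha_j(\alpha_i^2-\frac12)\ge\frac14$. Hence
\[
J(u)\le kc_0-c_0\sum_i(\alpha_i^2-1)^2-\frac I4+\frac12\int hu^2 .
\]
Suppose that a ball of radius $s\ge\delta$ contains $n\ge2$ centres. They lie on an arc of length at most $2\pi s$, and $\ip{U_i}{U_j}\ge c\delta^2|\xi_i-\xi_j|^{-2}$. Jensen's inequality for the $n-1$ consecutive gaps gives $I\ge c(n-1)^3\delta^2/s^2$. So any such ball contains at most $C(1+I)^{1/3}(s/\delta)^{2/3}$ centres. Summing over dyadic balls about $x$, we get
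\[
u(x)\le C(1+I)^{1/3}\delta^{1/3}\big(\delta+\operatorname{dist}(x,C_y)\big)^{-4/3}.
\]
Consequently
\[
\frac12\int hu^2\le C(1+I)^{2/3}\sum_{j\ge0}2^{-2j/3}\mu(2^j\delta)\le(1+I)\,\omega(\delta),
\]
where $\omega(\delta)=C\sup_{\delta'\le\delta}\sum_j2^{-2j/3}\mu(2^j\delta')$. By Lemma \ref{tube}, $\omega(0^+)=0$. Since $\delta\le2\pi/k$, we have $\omega(\delta)\le\frac18$ for large $k$.
\end{proof}

\subsection{A lower bound for the energy}
Define families $\mathcal T_n$ of $2^n$-point subsets of $\R^4$ by $\mathcal T_0=\{\{0\}\}$ and
\[
\mathcal T_{n+1}=\big\{(e+\tfrac14A)\cup(-e+\tfrac14A'):\ e\in\mathbb S^3,\ A,A'\in\mathcal T_n\big\}.
\]
These sets have barycentre $0$ and lie in the ball of radius $4/3$. So each of them determines its two halves. Thus $\mathcal T_{n+1}=(\mathbb S^3\times\mathcal T_n\times\mathcal T_n)/\mathbb Z_2$, and $\mathcal T_n$ is a compact manifold of dimension $3(2^n-1)$. Looking at the barycentres $\pm e$ of the halves, we see by induction that:
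\begin{itemize}
\item[(T)] Exactly one element of $\mathcal T_n$ lies on a line parallel to $e_4$. At this element, the only tangent vector to $\mathcal T_n$ for which all points have the same velocity orthogonal to $e_4$ is zero.
\end{itemize}
In a small open set compactly contained in $B\setminus\{x_4=x_5=0\}$, use the coordinates $(y,\theta)$, where $\theta$ is the angle on $C_y$. Place a rescaled copy of $\mathcal T_n$ in this chart. The lines parallel to $e_4$ then correspond to the circles $C_y$.

Let $k=2^n$ and $\delta_*>0$. Let $Y$ be the manifold of unordered families $\{(\zeta_i,\delta_i')\}_{i\le k}$ with
\[
\{\zeta_i\}\in\mathcal T_n,\qquad\delta'_i>0,\qquad\sum_i\delta_i'=k\delta_* .
\]
It has dimension $4k-4$. Write $U_i'=U_{\delta_i',\zeta_i}$ and $W'=\sum U_i'$, and let $T_i,Q_i$ refer to $U_i'$.

\begin{proposition}\label{low}
There is an absolute constant $r_*>0$ with the following property. Let $k$ be fixed and let $\delta_*$ be small enough. If $\|v\|\le r_*$ and $Q_iv=0$ for all $i$, then
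\begin{equation}\label{lower}
J(W'+v)\ge kc_0+\tfrac1{16}\|v\|^2+\delta_*^2 .
\end{equation}
\end{proposition}
\begin{proof}
Let $J^0(u)=\frac12\|u\|^2-\frac14\int u^4$. The centres are separated uniformly on $Y$. So Lemma \ref{sep}(i) and \eqref{norms} give
\[
|J^0(W')-kc_0|+\|\nabla J^0(W')\|\le C_k\delta_*^2,\qquad T_{W'^2}=\sum_iT_i+o(1)
\]
as $\delta_*\to0$. Lemma \ref{spec}, applied to the operators $T_i(1-Q_i)\le\frac16$, yields $\int W'^2v^2\le\frac15\|v\|^2$. In particular $\int W'|v|^3\le C\|v\|^3$, with an absolute constant. For small $r_*$ it follows that
\[
J^0(W'+v)\ge kc_0-C_k\delta_*^2+\tfrac18\|v\|^2 .
\]
Finally, some $\delta_i'$ lies in $[\delta_*,k\delta_*]$, so
\[
\frac12\int h(W'+v)^2\ge\frac\eta4\int_BW'^2-\frac\eta2\int v^2\ge c\,\delta_*^2|\ln\delta_*|-\frac1{32}\|v\|^2 .
\]
For small $\delta_*$ the logarithmic term exceeds $(C_k+1)\delta_*^2$.
\end{proof}

\subsection{Proof of Theorem \ref{B}: completed}
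Fix a large $k=2^n$ with $\omega(2\pi/k)<\min\{\tau/2,r_*^2/16\}$. Take $\delta_*$ small, and then $\delta_0<\delta_*$ with $\omega(\delta_0)<\delta_*^2$. Let $Z$ be the manifold of unordered data $(\{(\xi_i,\alpha_i)\},\delta)$, where the $\xi_i$ lie on a common circle $C_y$ and
\[
\alpha_i\in(0.9,1.1),\qquad\delta_0<\delta<\min_{i\ne j}|\xi_i-\xi_j| .
\]
It has dimension $2k+4$ and compact closure. Define $\gamma_0=\sum\alpha_iU_{\delta,\xi_i}$ on $\overline Z$. When $\delta=\min|\xi_i-\xi_j|$ we have $I\ge c$. So, if $k$ was chosen large enough, \eqref{upper} gives
\begin{equation}\label{levels}
\max_{\overline Z}J\circ\gamma_0<kc_0+\min\Big\{\frac\tau2,\frac{r_*^2}{16}\Big\},\qquad\max_{\partial Z}J\circ\gamma_0<kc_0+\delta_*^2 .
\end{equation}

Suppose that there is no Palais--Smale sequence at any level in $(kc_0,kc_0+\tau)$. The deformation lemma gives a homotopy $\gamma_s$, $0\le s\le1$, along which $J$ does not increase, with $J\circ\gamma_1<kc_0+\delta_*^2$.

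On $[0,1]\times Z\times Y$ put $v=\gamma_s-W'$. On the open set $\{\|v\|<r_*\}$ consider
\[
\sigma=(Q_1v,\dots,Q_kv).
\]
This is a continuous section of the vector bundle with fibre $\bigoplus_i\operatorname{Ran}Q_i$, whose rank is $6k=\dim Z+\dim Y$. We count its zeros modulo $2$.

\step1 \emph{The zero set is compact and does not meet $\{s=1\}$.} By \eqref{lower} and \eqref{levels}, zeros cannot approach $\partial Z$, $\{\|v\|=r_*\}$ or $\{s=1\}$. At a zero we also have
\begin{equation}\label{pair}
\ip{\gamma_s}{U_i'}=\ip{W'}{U_i'}\ge4c_0 .
\end{equation}
The image of the homotopy is compact, and $U_i'\rightharpoonup0$ as $\delta_i'\to0$. So the $\delta_i'$ stay away from $0$.

\step2 \emph{For small $\delta_*$ there is exactly one zero with $s=0$.} Consider a sequence of such zeros with $\delta_*\to0$ and $k$ fixed. Since $\ip{\gamma_0}{U_i'}\le C_k\delta_*/\delta$, \eqref{pair} gives $\delta\to0$. Comparing \eqref{upper} with \eqref{lower}, we get $v\to0$, $I\to0$ and $\alpha_j\to1$.

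Fix $i$, and apply conformal isometries so that $U_i'$ is a fixed bubble. Then $W'$, and hence $\gamma_0$, converges weakly to $U_i'$. Along a subsequence, each $U_j$ either converges to a bubble or tends weakly to $0$. Since $I\to0$, at most one of them converges. So exactly one converges, and its limit is $U_i'$. After relabelling, $v_i:=\alpha_iU_i-U_i'\to0$ for every $i$.

The cone over the manifold of bubbles has tangent space $\operatorname{Ran}Q_i$ at $U_i'$. Hence $\|(1-Q_i)v_i\|\le C\|v_i\|^2$. The equations $Q_i\sum_jv_j=0$ and Lemma \ref{sep}(ii) now give $\max\|v_i\|\le o(1)\max\|v_i\|$. So all the $v_i$ vanish. This means that $\alpha_i=1$, $\delta=\delta_i'=\delta_*$ and $\xi_i=\zeta_i$. By (T), there is exactly one such point.

\step3 \emph{This zero is non-degenerate.} There the differential of $\sigma$ on $Z\times Y$ is $(Q_i\sum_j\dot v_j)_i$, with $\dot v_j\in\operatorname{Ran}Q_j$. If it vanishes, Lemma \ref{sep}(ii) forces $\dot v_j=0$ for all $j$. Thus $\dot\alpha_j=0$, $\dot\delta_j'=\dot\delta$ and $\dot\zeta_j=\dot\xi_j$. Since $\sum\dot\delta_j'=0$, (T) shows that the tangent vector is zero.

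\smallskip
The number of zeros modulo $2$ is therefore $1$ at $s=0$ and $0$ at $s=1$. This contradicts its homotopy invariance, which holds because the zero set is compact.\qed

\section{Proofs of Proposition \ref{D} and Theorem \ref{C}}

\subsection{Proof of Proposition \ref{D}}
On the sphere, $u_p$ solves $(L+g_p)u_p=0$, where
\[
g_p=h-\beta\sum_ru_r^2+(\beta-1)u_p^2\in L^2 .
\]
The lowest eigenvalue of $L+g_p$ in $L^2(\Sp)$ is simple and has a positive eigenfunction. This eigenfunction is not orthogonal to $u_p$, so the eigenvalue is $0$. If $\beta=1$, all the $g_p$ coincide and the claim follows. If $\beta>1$, test $L+g_p\ge0$ with $u_q$, and $L+g_q\ge0$ with $u_p$. Adding the two inequalities gives $-(\beta-1)\int(u_p^2-u_q^2)^2\ge0$.\qed

\subsection{Proof of Theorem \ref{C}}
We use the symmetries of \cite{CMP,CPV}. Let $\Gamma$ be the finite group generated by $\mathscr S$, multiplication by $e^{2\pi i/k}$, complex conjugation, and the exchange of $z_1$ and $z_2$. Consider the polygon with vertices $re^{2\pi ij/k}(1,1)/\sqrt2$, and assign to the $q$-th component its image under $\mathscr S^{1-q}$. As $k$ is even, $\Gamma$ permutes these $m$ polygons and is transitive on their vertices. Different polygons are at distance at least $cr$.

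Since $\int_0^\infty(r^2V)^2\,dr/r<\infty$, there are $0<r_1<r_2$ such that $V_*=\max_{[r_1,r_2]}r^2V(r)$ exceeds the values of $r^2V$ at both endpoints. Let $r\in[r_1,r_2]$. On $\Sp$, put a bubble $U_a$ of scale $\e=e^{-sk^2}$ at each of the $mk$ vertices, with $s$ in a fixed compact subset of $(0,\infty)$. Let $W_q$ be the sum of the bubbles of the $q$-th component. We keep the notation $O^*$.

\step1 \emph{Reduction.} The potential $h$ is the sum of a bounded function and an $L^2$ function supported away from the centres. So $\|T_hU_a\|\le C\e$, and the proof of Lemma \ref{sep} gives $\|T_hT_a\|=O^*(\e^{2/3})$. Consider $\mathcal J_m$ as a function of $(u_1,\dots,u_m)$ only. By Lemma \ref{sep}(i), as in \eqref{TW}, its gradient at $(W_q)_q$ is $(T_hW_q)_q+O^*(\e^2)=O(k\e)$. Its Hessian there is
\[
1+T_h-\sum_a\mathcal A_a+O^*(\e).
\]
Here $\mathcal A_a$ acts as $3T_a-P_a$ on the component containing $U_a$, and as $\beta T_a$ on the others. Since $h\ge0$ and $\beta\notin\{\Lambda_j\}$, Lemma \ref{spec} bounds the inverse of the Hessian uniformly. The contraction principle gives a unique critical point within distance $\e^{1/2}$ of $(W_q)_q$. It is at distance $O(k\e)$, and its critical value is
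\[
\Phi=J_m(W_1,\dots,W_m)+O(k^2\e^2).
\]
The same construction works for all nearby centres and scales. By uniqueness it is $\Gamma$-equivariant, so $\Phi$ is $\Gamma$-invariant. The $\Gamma$-invariant configurations near ours are exactly those described by $(r,s)$. Hence a critical point of $\Phi$ in $(r,s)$ is critical in all the parameters. By Lemma \ref{pen}, it gives a solution.

\step2 \emph{Expansion.} On $\Sp$ the polygons have radius $\rho=2r/(1+r^2)$, and $\rho^2h=r^2V(r)$ at their vertices. For one polygon, $\sum_{j\ne i}|\xi_i-\xi_j|^{-2}=(k^2-1)/(12\rho^2)$. Moreover,
\[
\int hU_a^2=\gamma sk^2\e^2\big(h(\xi_a)+o(1)\big),\qquad\int hU_aU_{a'}\le C\e^2\ln k\quad(a\neq a'),
\]
and $\int W_p^2W_q^2=O^*(\e^4)$ for $p\ne q$. The terms without $h$ are computed as in Proposition \ref{err}. Uniformly in $(r,s)$, we obtain
\[
\Phi=mkc_0+\frac{mk^3}{2\rho^2}e^{-2sk^2}\Big(\gamma s\,r^2V(r)-\frac{b^2}{48\pi^2}+o(1)\Big).
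\]

\step3 \emph{Maximization.} Let $s_0=b^2/(48\pi^2\gamma V_*)$, and maximize $\Phi$ on $[r_1,r_2]\times[s_0/2,2s_0]$. Fix a small $\theta>0$, and compare with a point where $r^2V=V_*$ and $s=s_0+\theta$. For large $k$, at a maximum point the bracket is positive and $s\le s_0+2\theta$. Hence $s\to s_0$ and $r^2V(r)\to V_*$. So the maximum point is interior, and we have a solution of the required form.

If $\beta<1$, Lemma \ref{spec} bounds $1+T_h-\beta\sum_{q\ne p}T_{u_q^2}$ below by a positive constant. Positivity follows as in Section \ref{scomp}. If $\beta>1$, the solution is not positive, by Proposition \ref{D} and $\int u_p^2u_q^2=o(1)$.\qed

\end{document}
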